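\documentclass[prl,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Algebraic scaling and collapse of the gap in Villain's
fully frustrated model with weak plaquette disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has suggested that a small fraction $p$ of unfrustrated
plaquettes destroys the $e^{-4J/T}$ law of Villain's fully frustrated
model. We prove this and derive a new scaling law. The entropy density
decreases as $(p/4)\ln(J/T)$ down to $T\sim J\exp(-cp^{-2/3})$. In this
scaling regime the specific heat equals $p/4$ on logarithmic average, and
the thermal energy is algebraic with exponent one. We then show that the
activation energy at fixed $p$ and $T\to0$ is at most of order
$J\sqrt{p\ln(1/p)}$, and that the mean ratio of the two lowest degeneracies
grows exponentially with the volume.
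\end{abstract}

\maketitle

In a frustrated Ising model with couplings $\pm J$, the energy levels of a
periodic square lattice are spaced by $4J$. Their degeneracies are so large
that this spacing need not govern the thermodynamics. It does in Villain's
fully frustrated model (FFM)~\cite{Villain}, whose specific heat scales as
$c_V\sim\beta^3e^{-4\beta J}$. For the $\pm J$ spin glass, a gap $2J$ has
been advocated~\cite{WS,AP}, while other computations and droplet arguments
favor a power law~\cite{JLMM,THM}. Lukic, Marinari and Martin~\cite{LMM}
studied the FFM with a fraction $p$ of unfrustrated plaquettes. Their data,
for $p=1/8$ and $1/4$ and sizes $L\le56$, indicate that
$c_V\sim e^{-A\beta J}$ with $A$ well below $4$ and possibly zero. They also
indicate that the ratio $g_1/g_0$ of the two lowest degeneracies grows at
least exponentially in $L$. A low temperature peak of $c_V$ has since been
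predicted for a frustrated magnet with missing spins~\cite{Vac}. We know of
no earlier proof that plaquette disorder gives $A<4$, and of no prediction
for the law at small $p$.

Here we treat small $p$ rigorously. We first find an algebraic regime, with
its exact amplitude, that extends to temperatures smaller than any power of
$p$. We then show that $A$ tends to zero with $p$, although $A=4$ at $p=0$.

\paragraph*{The model and its scaling laws ---}
We take $H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j$ with
$J_{ij}=\pm1$ on a periodic $L\times L$ lattice, $L$ even. Plaquettes are
unfrustrated independently with probability $p$, subject to their number
being even; the gauge class is arbitrary. We write $\E$ for the disorder
average. Let $f$ and $e_0$ be the quenched free energy and ground state
energy per site at $L=\infty$, and put
\[
\Phi(\beta)=-\beta(f-e_0),\qquad \Delta e(T)=e(T)-e_0=-\Phi'(\beta).
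\]
The function $\Phi$ is convex and nonincreasing, and either one-sided
derivative may be used. The residual entropy of the FFM is $s_*=G/\pi$,
where $G$ is Catalan's constant. There are constants $c,C,p_0>0$ such that
the following holds for $0<p<p_0$.

\medskip\noindent{\bf Theorem 1.} {\em For
$p^{-4}\le\beta\le\exp(cp^{-2/3})$,}
\begin{equation}\label{main}
\Bigl|\Phi(\beta)-s_*+\frac p4\ln\beta\Bigr|\le
\eta\equiv Cp^{1/2}\ln^{3/2}(1/p).
\end{equation}

\noindent{\bf Theorem 2.} {\em For all $\beta\ge p^{-2}$, and for all $L$
large enough depending on $p$,}
\begin{equation}\label{gap}
\Delta e(T)\ge e^{-C\beta\sqrt{p\ln(1/p)}},\qquad
\E\,\frac{g_1}{g_0}\ge e^{cL^2/\ln(1/p)} .
\end{equation}

The scaling variable in Theorem 1 is $z=p^{2/3}\ln\beta$. At fixed $z$ the
term $(p/4)\ln\beta$ is of order $p^{1/3}$, much larger than $\eta$.

The following heuristic picture guides the proof. An unfrustrated plaquette
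is a monomer in the dimer ground states of the FFM, and monomers are
entropic Coulomb charges~\cite{FS,Bhola}. Random charges that are unscreened
up to a length $\ell$ cost an entropy $(p/4)\ln\ell$ per site. This is the
logarithm familiar from random Euclidean matching~\cite{CLPS,AST}. Their
potential is of order $\sqrt p\,\ell$, and thermal defects screen it once
it reaches $\beta$. Hence $\ell\propto\beta$. The limit
$\exp(cp^{-2/3})$ comes from the theorem of Leighton and Shor~\cite{LS}, as
does the correlation length of the random field Ising model~\cite{DW}.

\paragraph*{Plaquettes as charges ---}
We work on the dual lattice~\cite{Bieche}, whose sites are the plaquettes.
Let $\epsilon_v=+1$ on even sites and $-1$ on odd ones. Let $u_v=1$ if $v$
is unfrustrated (a {\em vacancy}) and $u_v=0$ otherwise. Put $n_e=1$ if the
edge $e$ crosses an unsatisfied bond and $n_e=0$ otherwise. The degree of a
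site is then
\[
k_v=\sum_{e\ni v}n_e=1-u_v+2d_v ,
\]
where $d_v\in\{0,1,2\}$ counts the {\em defects} at $v$. Up to a constant,
$H=2\sum_vd_v$. The current $j_e=n_e-\frac14$ flows from the even to the odd
end of $e$, along the unit vector $\omega_e$. Its divergence is the charge
$q_v=\epsilon_v(2d_v-u_v)$. We write $q(S)$, $d(S)$, $u(S)$ for sums over a
set $S$, and $\partial S$ for the edges leaving $S$. The {\em size} of $S$
is the longer side of its bounding box.

A configuration on a finite set $Q$ assigns $n_e$ to all edges touching $Q$,
with the right parity of $k_v$ for $v\in Q$. A {\em minimizer} is one with
the least $d(Q)$. Let $\Lambda$ be a square whose side $R$ is a power of
$2$, with $\beta/p^2\le R<2\beta/p^2$. Its configurations correspond to
those of the spins at the corners of its plaquettes, up to a global flip.
Cutting the lattice into such squares affects $O(R)$ bonds per square, so
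\begin{equation}\label{box}
\Phi=R^{-2}\,\E\ln Z+O(\beta/R),\qquad
Z=\sum_n e^{-2\beta[d(\Lambda)-d_{\min}(\Lambda)]} .
\end{equation}
Note that $0\le\ln Z\le CR^2$ for every sample.

We shall use three standard facts. The first is Gale's flow
theorem~\cite{Gale}. Let each $n_e$ be a real number restricted to an
interval. Prescribed charges on $Q$ can be realized if and only if, for each
connected $S\subset Q$, the number $q(S)$ is a possible flux through
$\partial S$. For integer charges and intervals $[0,1]$ the solution can be
taken integer, and a set with $|q(S)|\le|\partial S|/4$ is never an
obstruction. When $Q$ is a square it suffices to test {\em discs}, that is,
connected sets with connected complement. Indeed a connected set is a disc
minus its holes, and both charges and fluxes subtract.

The second is a covering bound. Suppose that connected sets $S_i$ satisfy
${\rm size}(S_i)\le\nu(S_i)$ for a measure $\nu$. Then
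\begin{equation}\label{cover}
\text{either projection of }\textstyle\bigcup_iS_i
\text{ has length at most }2\nu(\bigcup_iS_i),
\end{equation}
since a minimal cover by intervals covers no point three times.

The third is the solution of the dimer model with four edge weights by Cohn,
Kenyon and Propp~\cite{CKP}. Let the four classes of edges have
probabilities $\rho_\omega$ near $1/4$, with sum one. There are measures on
large tori, invariant under even translations, with these limiting
probabilities and with entropy per site
\[
\frac1{2\pi}\sum_\omega{\cal L}(\pi\rho_\omega),\qquad
{\cal L}(x)=-\int_0^x\ln|2\sin y|\,dy .
\]
For a small uniform current $t$ we take
$\rho_\omega=\frac14+t\cdot\omega$, and call the entropy $\sigma(t)$. The
pressure $P(b)$ for weights $e^{b\cdot\omega_e}$ is the maximum of the
entropy plus $\frac12\sum_\omega\rho_\omega\,b\cdot\omega$. Since
${\cal L}''(\pi/4)=-1$ and both functions are even,
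\begin{equation}\label{pure}
\sigma(t)=s_*-\frac\pi2|t|^2+O(|t|^4),\qquad
P(b)=s_*+\frac{|b|^2}{2\pi}+O(|b|^4).
\end{equation}

\paragraph*{A counting tool ---}
We need to count configurations with many prescribed vacancies. For this we
use Gurvits' capacity method~\cite{Gurvits,CS}, with a penalty that makes
the loss per site small. Consider a finite bipartite graph with edge weights
$w_e>0$, and prescribe degrees $k_v^*$ on a set $Q$ of vertices. Let
$N(k^*)$ be the total weight of the edge sets having these degrees. For
$0<\theta\le1/2$ we claim that
\begin{equation}\label{cap}
\inf_{y>0}\sum_n\prod_ew_e^{n_e}\prod_{v\in Q}
\theta^{(k_v-k_v^*)^2}y_v^{k_v-k_v^*}\le(1+3\theta)^{|Q|}N(k^*),
\end{equation}
where the sum is over all edge sets.

To prove this, take $\prod_e(w_ey_v+y_{v'})$, where $v$ and $v'$ are the
even and odd ends of $e$, and set $y=1$ outside $Q$. This polynomial records
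the degrees, with $y$ inverted at odd vertices. It is {\em stable}: it has
no zero with all variables in the upper half plane. Extracting a coefficient
in one variable, or giving that variable a positive value, leaves a stable
polynomial or zero. So does the map $y^i\mapsto\theta^{(i-\alpha)^2}y^i$ in
any one variable, because $\theta^{i^2}$ is a multiplier sequence of
Laguerre~\cite{BB}.

Now remove the variables one at a time. With the others fixed, the
coefficients $a_i$ in the current variable, before its penalty is applied,
belong to a polynomial with only real zeros. They are thus log-concave and
have no internal zeros. Let $\alpha$ be the prescribed exponent. If
$a_\alpha>0$, some $y>0$ gives $a_iy^{i-\alpha}\le a_\alpha$ for all $i$, so
\[
\inf_y\sum_i\theta^{(i-\alpha)^2}a_iy^{i-\alpha}\le(1+3\theta)\,a_\alpha .
\]
If $a_\alpha=0$ the infimum vanishes. Iterating proves (\ref{cap}).

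We draw two consequences, both with $\theta=p$. First, let $w_e=1$, and let
a random edge set have entropy ${\cal S}$ and {\em mean} degrees $k^*$. The
Gibbs inequality applied to the left side of (\ref{cap}) gives
\begin{equation}\label{round}
\ln N(k^*)\ge{\cal S}-\ln(1/p)\sum_{v\in Q}{\rm Var}\,k_v-3p|Q| .
\end{equation}
Second, take a square block of even side $m$, with $m$ of order $1/p$. For
any vector $b$,
\begin{equation}\label{block}
\frac1{m^2}\ln\sum_np^{3\sum_v(k_v-1)^2}e^{\sum_ej_e\,b\cdot\omega_e}
\le s_*+\frac{|b|^2}{2\pi}+C|b|^4+Cp\ln\frac1p ,
\end{equation}
where $n$ runs over all sets of internal edges and $v$ over interior sites.

This is trivial unless $b$ is small. For small $b$, apply (\ref{cap}) on a
torus of $V$ sites, with $k^*=1$ and $w_e=e^{b\cdot\omega_e}$. The sum is
convex in $\ln y$. It is invariant under even translations and under
opposite rescalings of $y$ on the two sublattices. We may therefore take $y$
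uniform. If $p^2\le y\le p^{-2}$, the sum dominates the torus version of the
sum in (\ref{block}) term by term. Otherwise either the empty set or the set
of all horizontal edges contributes at least $p^{-V}$, which again dominates
it. The torus pressure is thus at most $P(b)+3p$. Cutting the torus into
blocks costs $O(m^{-1}\ln(1/p))$ per site, and (\ref{block}) follows.

\paragraph*{The defects of a ground state ---}
Some local groups of vacancies force defects even at $T=0$. Their energy can
be far larger than the thermal energy, so it must be subtracted almost
exactly. We begin with two properties of a minimizer $n$ on any finite set
$Q$.

(a) {\em Every configuration $n'$ on $Q$ satisfies}
\begin{equation}\label{stiff}
|q'(Q)-q(Q)|\le2\,[d'(Q)-d(Q)] .
\end{equation}
The edges where $n$ and $n'$ differ split into closed trails and trails with
both ends in $\partial Q$. Each trail can be flipped alone, and the changes
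of $q(Q)$ and $d(Q)$ add. One trail has $\Delta q\in\{0,\pm2\}$ and
$\Delta d\ge0$. Also $\Delta d\equiv\Delta q/2$ modulo $2$, by the formula
for $q_v$. This proves (\ref{stiff}).

(b) {\em The defects of $n$ lie in disjoint sets $Y\subset Q$, called
pieces, with}
\begin{equation}\label{piece}
2d(Y)\le u(Y),\qquad{\rm size}(Y)\le8u(Y),\qquad u(Y)\ge3 .
\end{equation}
Put $\mu=u+2d\ge|q|$, and call a connected $S\subset Q$ heavy if
$\mu(S)>|\partial S|/4$. A site with a defect is heavy. A heavy set has size
at most $|\partial S|/2<2\mu(S)$. Let $Y$ be a component of the union of the
heavy sets. By (\ref{cover}), ${\rm size}(Y)\le4\mu(Y)$.

Each horizontal run of sites of $Y$ has two complementary configurations
that use horizontal edges only. Each vacancy carries a defect in exactly one
of them, and no other site ever does. So $Y$ has a configuration with
$2d'(Y)\le u(Y)$ and $|q'|=u\le\mu$. Replace $q$ by $q'$ on $Y$. Gale's
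conditions still hold on $Q$: only heavy sets could violate them, and each
heavy set lies in one component, where the charges are realizable.
Minimality gives $2d(Y)\le u(Y)$, and the bound on the size follows. If
$u(Y)\le2$ we may even take $d'=0$, because a set containing two sites of
the same sublattice has $|\partial S|\ge8$. The components that contain
defects are the required pieces.

\paragraph*{Local defects are enough ---}
We choose constants in the following order: a small absolute $\tau$, then
$K=16+1/\tau$, then $\kappa\le1/(400K)$, then $c$, then $p_0$. Each of the
last three is small enough given the preceding ones. The constants $C_0$ and
$C_1$ below are absolute, while $C$ may depend on $\tau$ and $\kappa$. Let
$m$ be a power of $2$ with $\kappa/p\le m<2\kappa/p$, and divide $\Lambda$
into blocks of side $m$. We have $\ln R\le2cp^{-2/3}$.

Extend the disorder to the whole plane. A square of side $s\le m$ is {\em
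dense} if it holds at least $s/K$ vacancies. A {\em cluster} is a component
of the union of the dense squares. It is regular if it has size at most
$m/10$ and at most $4\kappa m$ vacancies. On each regular cluster choose a
minimizer by a translation covariant rule. Let $d^*$ be the resulting defect
field, set to zero elsewhere, and let $k^*$ and $q^*$ be the corresponding
degrees and charges. The field $d^*$ is stationary, and $d_v^*$ depends only
on the disorder within distance $2m$ of $v$.

Let $X$ be the sum of $d^*$ over a block. By (\ref{piece}), $X$ is at most
the total cardinality of a family of disjoint sets $I$ of vacancies near the
block, with $3\le|I|\le4\kappa m$ and ${\rm size}(I)\le8|I|$. There are at
most $9m^2(64ei)^i$ possible sets with $|I|=i$. Summing over all families,
\begin{equation}\label{mgf}
\E e^X\le\exp\Bigl[9m^2\sum_{3\le i\le4\kappa m}(64e^2ip)^i\Bigr]
\le1+Cp .
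\end{equation}
In particular $\E X^2\le Cp$ and $\E d_v^*\le Cp^3$.

From now on we discard several events of total probability $O(R^{-4})$. By
Chernoff's bound, every square of side $m$ within distance $R$ of $\Lambda$
holds at most $4\kappa m$ vacancies. Dense squares there have side at most
$m/100$. A connected union of them of size between $m/10$ and $m$ would hold
at least $m/(20K)>4\kappa m$ vacancies, by (\ref{cover}). Hence all clusters
meeting $\Lambda$ are regular. (This step follows Aizenman and
Lebowitz~\cite{AL}.)

Next we show that every disc $S\subset\Lambda$ satisfies
\begin{equation}\label{disc}
|q^*(S)|\le C_0\kappa\,(m+|\partial S|).
\end{equation}
Tile the blocks with dominoes. Give each sublattice its own Poisson process,
with mean $-\ln(1-p)$ points per domino. A site is a vacancy when its domino
holds a point of its process. The Leighton--Shor theorem~\cite{LS,GS} states
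that $N$ independent uniform points of the unit square can be transported to
the uniform measure with displacements at most $CN^{-1/2}\ln^{3/4}N$. It
fails with probability $O(N^{-\alpha})$, for any fixed $\alpha$. In
$\Lambda$ these displacements are at most $Cp^{-1/2}\ln^{3/4}R\le m$.

The number of points of either process attributed to $S$ therefore differs
from $N|S|/R^2$ by at most the uniform mass within distance $2m$ of
$\partial S$. This mass is $O(pm(m+|\partial S|))$. The two values of $N$
differ by $O(R\sqrt{p\ln R})$, and $|S|\le R|\partial S|$. So the signed
count of points obeys a bound of the form (\ref{disc}).

There remain the defects, and the surplus points in dominoes holding several
points of one process. In each block their number has a bounded exponential
moment and their signed sum has mean zero. Blocks whose indices agree modulo
$5$ are independent. By Bernstein's inequality their number is at most
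$C\ln R$ in every block. Likewise their signed sum is at most
$C(2^i\sqrt{\ln R}+\ln R)$ in absolute value in every dyadic square of side
$2^im$. Split $S$ into maximal dyadic squares of side at least $m$ and parts
of blocks cut by $\partial S$. Since $\partial S$ is a single contour, there
are at most $C|\partial S|/(2^im)$ squares of side $2^im$, and at most
$C(1+|\partial S|/m)$ cut blocks. The total is at most
$C(m+|\partial S|)m^{-1}\ln^{3/2}R$, which proves (\ref{disc}) for small $c$.

Suppose now that a disc has $|q^*(S)|>\tau|\partial S|$. By (\ref{disc}) its
size is at most $m/2$. Let $h$ be the number of vacancies lying in $S$ or in
pieces that meet $S$. Then $|q^*(S)|\le2h$, so ${\rm size}(S)\le h/\tau$.
The set $S$ and these vacancies fit in a square of side at most
$\min(h/\tau+16h,m)$. This square is dense, so $S$ lies in one cluster,
where $q^*$ is realizable. Gale's theorem thus provides a real current $j^0$
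on $\Lambda$ with divergence $q^*$ and
\begin{equation}\label{j0}
-\tfrac14\le j_e^0\le\tfrac34\ \text{ on all edges},\qquad
|j_e^0|\le\tau\ \text{ on edges touching no cluster}.
\end{equation}
In particular $d^*$ is realized by a configuration on $\Lambda$. It is
optimal on every cluster inside $\Lambda$, so
\begin{equation}\label{opt}
0\le d^*(\Lambda)-d_{\min}(\Lambda)\le CmR .
\end{equation}
This difference changes (\ref{box}) by only $O(\beta m/R)=O(p)$.

\paragraph*{The entropy lost to the random charges ---}
We now bound $\Phi$ from above with a test potential. Put
$\xi_v=-\epsilon_v(u_v-p)$, $\ell=p\beta$, $r=m^2$ and
\[
U_v=\sum_{v'}\gamma(v-v')\,\xi_{v'},\qquad
\gamma(x)=\frac14\ln\frac{|x|^2+\ell^2}{|x|^2+r^2} .
\]
Then $\gamma(0)=\frac12\ln(\ell/r)$, and comparison with integrals gives
\[
\sum\gamma^2\le C\ell^2,\qquad
\sum|\nabla\gamma|^2=\frac\pi2\ln\frac\ell r+O(1),\qquad
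\sum|\nabla\nabla\gamma|^2\le\frac C{r^2} .
\]
By Hoeffding's inequality we may assume that $|U|\le\beta/4$ and
$|\nabla U|\le C\ln R$ on $\Lambda$ and its neighbors.

For a configuration on $\Lambda$, let $D\ge0$ be the sum of $d(W)-d^*(W)$
over the clusters $W\subset\Lambda$, plus the number of defects outside
them. By (\ref{opt}), $d(\Lambda)-d_{\min}(\Lambda)\ge D-CmR$. On each such
$W$, write $U$ as its value at one site plus a remainder of order $m\ln R$.
We use (\ref{stiff}) for the first part and $|q-q^*|\le2(d+d^*)$ for the
second. This gives
\[
\Bigl|\sum_vU_v(q_v-q_v^*)\Bigr|\le
\beta D+Cm\ln R\;d^*(\Lambda)+C\beta mR .
\]
Also $\sum_v(k_v-1)^2\le u(\Lambda)+4d^*(\Lambda)+4D$. Since
$\beta\ge12\ln(1/p)$, we obtain
\begin{equation}\label{tilt}
Z\le e^{{\cal E}-\sum_vU_vq_v^*}\sum_n
p^{3\sum_v(k_v-1)^2}\,e^{\sum_vU_vq_v},
\end{equation}
where ${\cal E}=C[\beta mR+m\ln R\;d^*(\Lambda)+u(\Lambda)\ln(1/p)]$ has
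mean $O(R^2p\ln(1/p))$.

Summation by parts turns $\sum_vU_vq_v$ into $\sum_ej_e(U_v-U_{v'})$, up to
$O(\beta R)$. In each block we replace $-\nabla U$ by its value $b$ at one
corner, and we drop the edges between blocks. The mean error is $O(p)$ per
site. We can now apply (\ref{block}), with
\[
\frac{\E|b|^2}{2\pi}=\frac{p(1-p)}4\ln\frac\ell r+O(p),\qquad
\E|b|^4\le Cp^2\ln^2\beta .
\]
The remaining term in (\ref{tilt}) has mean
\[
\E U_vq_v^*=\frac{p(1-p)}2\ln\frac\ell r+2\epsilon_v\,\E U_vd_v^* .
\]
Only the $\xi_{v'}$ within distance $2m$ of $v$ are correlated with $d_v^*$.
Their absolute values sum to at most $C/p$, except with probability
exponentially small in $1/p$. So $\E U_vd_v^*=O(p^2\ln\beta)$. Every term
per site has root mean square $O(\beta)$, so the discarded events are
negligible by the Cauchy--Schwarz inequality. We conclude that
\begin{equation}\label{upper}
\Phi(\beta)\le s_*-\frac p4\ln\beta+C\Bigl(p\ln\frac1p+p^2\ln^2\beta\Bigr).
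\end{equation}
The error is $O(p^{2/3})$, which is smaller than $\eta$.

\paragraph*{A matching trial state ---}
For the lower bound we use the Coulomb field of the charges. Let $\Gamma$ be
the lattice potential kernel, defined by
$\sum_\omega[\Gamma(x+\omega)-\Gamma(x)]=\delta_{x,0}$ and
$\Gamma(x)=(2\pi)^{-1}\ln|x|+{\rm const}+O(|x|^{-2})$. For an edge $e$ with
even end $v$, put
\[
j_e^C=\frac{2\E d^*-p}4+\sum_{v'\in\Lambda}(q_{v'}^*-\E q_{v'}^*)
\,[\Gamma(v+\omega_e-v')-\Gamma(v-v')] .
\]
This current has divergence $q^*$ on $\Lambda$. To the block with center $x$
we assign the vector
\[
t=\sum_{v\in\Lambda,\ |x-v|\ge2m}\xi_v\,\frac{x-v}{2\pi|x-v|^2} ,
\]
and to each edge the vector of a block that it touches. Independence gives
\begin{equation}\label{tmom}
\E|t|^2\le\frac p{2\pi}\ln R+Cp,\qquad\E|t|^4\le Cp^{2/3} .
\end{equation}
The vacancies contribute $O(p\ln m)$ to the mean square of
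$j_e^C-t\cdot\omega_e$. The defects contribute $O(p)$, by (\ref{mgf}) and
the independence of distant blocks. We reset $t$ to zero wherever
$|t|>\tau$. Then (\ref{tmom}) still holds, and
\begin{equation}\label{close}
\E|j_e^C-t\cdot\omega_e|\le C\sqrt{p\ln(1/p)} .
\end{equation}

The current $j^C$ may leave the allowed range $[-\frac14,\frac34]$. We
repair it by Lipschitz truncation~\cite{AF}. Since $j^C-j^0$ has no
divergence, it is the increment, along each bond of the spin lattice, of a
height function $\chi$ on the corners of the plaquettes.

Call a corner {\em crowded} if it lies in a square of side $s\le m$ holding
at least $s/(16K)$ vacancies. This has probability at most
\[
\sum_{s\le m}(s+1)^2(16eKsp)^{\lceil s/16K\rceil}\le Cp .
\]
The ends of a bond touching a cluster are crowded. Let $F_e$ equal
$|j_e^C-t\cdot\omega_e|$, plus one if the bond has a crowded end. By
(\ref{j0}), $|j^C-j^0|\le2\tau+F$. Call a corner {\em good} if it is not
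crowded and the mean of $F$ is at most $\tau$ in every square centered on
it. By the Hardy--Littlewood inequality, at most $C\sum_eF_e$ corners are
not good. The Poincar\'e inequality, summed over dyadic squares around two
good corners $x$ and $y$, gives
\begin{equation}\label{lip}
|\chi(x)-\chi(y)|\le C_1\tau\,|x-y|_\infty .
\end{equation}

We claim that any path from a good corner $x$ to a corner $y$ uses at least
$|x-y|_\infty/4$ {\em free} bonds, meaning bonds that touch no cluster. Let
$s\le m/8$. Since $x$ is not crowded, a dense square within distance $s$ of
$x$ has side less than $s$. All such squares lie in the square of side $4s$
centered at $x$, which holds fewer than $s/(4K)$ vacancies. By (\ref{cover})
their projections have length at most $s/2$. So reaching distance $s$
requires $s/2$ free bonds. For $s=m/8$ this is true from any starting point,
because the projections then have length at most $8K\kappa m\le s/2$.
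Cutting a long path into such stretches proves the claim.

Give each oriented bond a length equal to the largest height increment that
can be added to $j^0$ within the allowed range. Lengths are nonnegative, and
at least $1/8$ on free bonds. The resulting directed distance satisfies
${\rm dist}(x,y)\ge|x-y|_\infty/32$ for good $x$. Fix $\tau\le1/(32C_1)$ and
put
\[
\chi'(y)=\min_{x\ \rm good}\,[\chi(x)+{\rm dist}(x,y)] ,
\]
or $\chi'=0$ if no corner is good. By (\ref{lip}), $\chi'=\chi$ at good
corners. Adding the increments of $\chi'$ to $j^0$ gives a current $j$ in
the allowed range. It has divergence $q^*$ and equals $j^C$ on bonds with
two good ends. Hence
\begin{equation}\label{l1}
\sum_e|j_e-t\cdot\omega_e|\le C\sum_eF_e .
\end{equation}

We can now build the trial state. Independently in each block, draw the
internal edges from the dimer measure of current $t$, and leave all other
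edges empty. By subadditivity the entropy of a block is at least
$m^2\sigma(t)-Cm$. Then fill or empty each edge independently, with just the
probability needed to make its mean equal to $\frac14+j_e$. On an internal
edge this probability is at most $C|j_e-t\cdot\omega_e|$. The mean degrees
are now exactly $k^*$.

Changing an edge with probability $\rho$ lowers the entropy by at most the
binary entropy of $\rho$, which is at most $\rho\ln(1/p)+p$. A degree
differs from one only on the border of a block or next to a changed edge.
Thus (\ref{round}) and (\ref{l1}) give
\[
\ln N(k^*)\ge\sum_{\rm blocks}m^2\sigma(t)
-C\ln(1/p)\Bigl(pR^2+\sum_eF_e\Bigr).
\]
By (\ref{opt}), $\ln Z\ge\ln N(k^*)-CpR^2$. We average, using (\ref{pure}),
(\ref{tmom}) and (\ref{close}), and find
\[
\Phi(\beta)\ge s_*-\frac\pi2\cdot\frac p{2\pi}\ln R
-Cp^{1/2}\ln^{3/2}(1/p).
\]
Since $\ln R=\ln\beta+O(\ln(1/p))$, this and (\ref{upper}) prove Theorem 1.

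\paragraph*{The plateau of the specific heat ---}
Convexity turns (\ref{main}) into bounds on the energy. We have
\[
\frac{\Phi(\beta)-\Phi(\beta')}{\beta'}\le\Delta e(T)\le
\frac2\beta\,[\Phi(\beta/2)-\Phi(\beta)]\qquad(\beta'>\beta).
\]
Take $\beta'=\beta e^{12\eta/p}$. When $\beta/2$ and $\beta'$ are in the
range of Theorem 1, it follows that
\[
\eta\,T\,e^{-12\eta/p}\le\Delta e(T)\le5\eta\,T .
\]
Now let $p\to0$ at fixed $z=p^{2/3}\ln\beta\in(0,c)$. Then
$\eta/p=o(\ln\beta)$, so
\begin{equation}
\Delta e(T)=T^{1+o(1)} .
\end{equation}
The entropy density $s(T)=\Phi+\beta\Delta e$ equals
$s_*-(p/4)\ln\beta+O(\eta)$. Since $c_V=ds/d\ln T$, the mean of $c_V$ over
$\ln T$ between any two distinct such values of $z$ is
\begin{equation}\label{plateau}
\overline{c_V}=\frac p4\Bigl[1+O\bigl(p^{1/6}\ln^{3/2}(1/p)\bigr)\Bigr].
\end{equation}
Finally, $\Phi$ is nonincreasing, so the residual entropy satisfies
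\begin{equation}\label{resid}
s_0(p)\le s_*-\frac c5\,p^{1/3} .
\end{equation}
It has no expansion in integer powers of $p$ around the pure model.

\paragraph*{Rare regions and the first excited level ---}
To prove Theorem 2 we build a region that has few vacancies, a unique ground
state and very many excitations of energy $4$.

For $x+y$ even, the {\em brick} $(x,y)$ consists of the even site $(x,y)$
and the odd site $(x+1,y)$. Fix integers $M\ge a\ge5$. The {\em core} is
made of the bricks with $-4a\le x<4a(2M+1)$ and $|y|\le2aM+4a$. Band $i$
consists of those with $4ai\le x<4a(i+1)$. In an even band, the bricks with
a given $x-y$ form a path that we call a staircase; in an odd band we use
$x+y$. In the bands $0\le i<2M$, the staircases that start at the bricks
$(4ai,2al)$, $|l|\le M$, are called {\em rungs}. The only vacancies of the
core are the two end sites of each rung. Match the other sites of a rung by
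its vertical edges, and match each remaining brick by its own edge.

This perfect matching of the frustrated sites is unique. To see this, orient
matched edges from even to odd sites and all other edges the opposite way. A
second matching would produce a directed cycle. But the band index never
decreases along a directed path, and within a band neither does the label
$x\mp y$ of the staircase. A staircase contains no cycle.

Outside the rungs, a directed path moves from brick to brick by steps
$(2,0)$ or $(1,\pm1)$. Start at the odd site of the brick $(1-4a,2aM+1)$ and
run east to the rung $l=M$ of band $0$. On meeting a rung, follow it back to
its first brick. From there reach the next rung by $a$ steps $(1,1)$ and $a$
steps $(1,-1)$, beginning and ending with the latter. There are
$\binom{2a-2}a\ge2^a$ ways of doing so. After the rung $l=-M$, make one step
$(1,-1)$ and run east to the rung $l=-M$ of the next band. Cross that band
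in the mirror fashion, and continue. After band $2M-1$, run east and stop at
the even site of the last brick of the row $y=2aM+1$. This gives at least
$2^{4aM^2}$ paths.

A further path joins the same two endpoints and avoids all of these: it
climbs diagonally to the top row, runs east, and descends diagonally in the
last band. Flip it together with any one of the others. The two endpoints
acquire degree three and no other degree changes. We obtain at least
$2^{4aM^2}$ excitations of energy $4$.

The core must be shielded from its random surroundings. Enclose it in a
rectangle with odd side lengths and with odd sites at its corners, leaving a
margin of between four and eight layers. In the three outer layers the even
sites are frustrated. All other sites of the margin are vacancies. Call {\em
nodes} the sites of these three layers whose two coordinates, measured from
a corner, are even. Each frustrated site of the margin is then a {\em link},
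midway between two nodes.

Fix any spin configuration, and let only the internal edges of the rectangle
vary. Up to a constant, the energy is four times the number of defects on
even sites, since each edge has one even end. Call a corner blocked if it
needs an odd number of internal edges while both of its links have their
outer edge occupied. Each blocked corner forces a defect on one of its two
links.

No other even defect is needed. Put the matching on the core. At each
blocked corner, join one of its links to both of its nodes. The links whose
outer edge is occupied get no further edge. The remaining links form a
connected graph on all the nodes, except for corners that have lost both
links, and those corners already have the right parity. Each remaining link
must choose one of its two nodes. Working inward from the leaves of a
spanning tree, we can give the right parity to all nodes but one. The last
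parity is then right as well, because the boundary condition admits some
configuration.

In a conditional ground state, therefore, even vacancies are isolated and
the frustrated even sites of the core have degree one. These sites alone
must cover the frustrated odd sites of the core, which are equally numerous.
The core thus carries its unique matching. Each conditional ground state
gives $2^{4aM^2}$ excitations, and different ground states give different
ones. The rectangle has $O(a^2M^2)$ sites and $O(M^2)$ vacancies, so its
disorder pattern has probability
\begin{equation}\label{prob}
\Pi\ge\exp\bigl[-CM^2(pa^2+\ln(1/p))\bigr].
\end{equation}

Choose $a=\lceil\sqrt{\ln(1/p)/p}\,\rceil$ and
$M=\lceil\sqrt{\beta/(a\ln2)}\,\rceil$. Then $M\ge a$ when
$\beta\ge p^{-2}$, and $2^{4aM^2}e^{-4\beta}\ge1$. The pattern is excited
with conditional probability at least $1/2$, whatever its surroundings.
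Disjoint rectangles can be relaxed independently, so the sum of their excess
energies is at most that of the whole sample. Hence
$\Delta e\ge\Pi/(Ca^2M^2)$, which is the first bound in (\ref{gap}).

For the second, take $a=\lceil C'\ln(1/p)\rceil$ with $C'$ large. Take $M$
of order $L/a$, so that the rectangle covers at most a quarter of the
lattice. The parity condition on the disorder then changes $\Pi$ by a factor
tending to one. Every ground state is a conditional ground state, so
$g_1/g_0\ge2^{4aM^2}$ when the pattern is present. By (\ref{prob}),
$\E\,g_1/g_0\ge e^{aM^2}$ for small $p$. This completes the proof of
Theorem 2.

\paragraph*{Summary and discussion ---}
The singular effect of plaquette disorder observed in Ref.~\cite{LMM} holds
for every sufficiently small $p>0$. Over a range of order $p^{-2/3}$ in
$\ln T$, the activated law gives way to the plateau (\ref{plateau}), with a
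thermal energy $T^{1+o(1)}$. The amplitude $1/4$ is fixed by the stiffness
of the pure dimer model. At fixed $p$, the activation constant
$A(p)=\limsup_{T\to0}(-T\ln\Delta e)$ is at most $C\sqrt{p\ln(1/p)}$, so it
jumps from $4$ to $0$ at $p=0$. The sample average of $g_1/g_0$ grows
exponentially in $L^2$. That bound comes from rare samples and says nothing
about the typical ratio.

Several questions remain open. We have not proved that $A(p)=0$ at fixed
$p$; at temperatures below those of Theorem 1 one may expect a crossover to
the spin glass law $c_V\sim T^3$ proposed in Ref.~\cite{THM}. The plateau is
established as a logarithmic average, not temperature by temperature. We
expect the exponent $1/3$ in (\ref{resid}) to be exact, but have only one
inequality. Finally, our $p_0$ is not explicit, and the proofs do not cover
the fractions used in the numerical work.

\end{document}
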